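\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\sc Convergence of the electromagnetic particle-in-cell method for the three-dimensional relativistic Vlasov--Maxwell system}
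\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the standard explicit electromagnetic particle-in-cell method converges in three dimensions, on every time interval on which the relativistic Vlasov--Maxwell system has a smooth solution. The scheme consists of Yee's field solver, the Boris push, B-spline weighting of any degree $r\ge1$, and direct or charge-conserving current deposition, under the usual Courant condition. For $N$ independently sampled particles and mesh size $h$, the fields, sources and trajectories have error $O(h^2+h^{-7/2}N^{-2/3})$ with probability at least $1-\exp(-h^{-4})$, once $N\ge Ch^{-15/2}$. For deterministic loadings of phase-space resolution $ch^{7/2}$ the error is $O(h^2)$. To our knowledge these are the first convergence results for this scheme in three dimensions.
\end{abstract}

\section{Introduction and motivation}

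This paper concerns the convergence of the explicit electromagnetic particle-in-cell (PIC) method. The method replaces a collisionless plasma by $N$ weighted particles, which move through a staggered grid of mesh size $h$ carrying the electromagnetic field. At each step the field is interpolated to the particles, the particles are advanced, and their current is deposited on the grid to advance the field. We ask whether the result approaches the solution of the relativistic Vlasov--Maxwell system as $h\to0$, with a number of particles that is only polynomial in $1/h$.

The method is the basic tool of kinetic plasma simulation \cite{BL}. It is used for laser-plasma accelerators, magnetic reconnection and collisionless shocks. Its components date from the period 1966--2001 \cite{Yee,Boris,VB,Esirkepov}, but we know of no proof that their combination converges in three dimensions.

There are two mathematical obstacles. First, displacing a particle by $\delta$ changes its grid current by a relative amount $\delta/h$, so a comparison of trajectories loses a derivative. For the continuous Maxwell equations the derivative is recovered from the representation of Glassey and Strauss \cite{GS86}, which uses that particles are slower than light. Short waves on the Yee grid are themselves slower than light, and they resonate with the particles. This is the source of the numerical Cherenkov instability \cite{Godfrey}. Second, the particles are neither independent of the field they create nor known to remain evenly spread in it. An energy estimate gives only an $L^2$ bound on that field.

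Our strategy comes from the weak-classical consistency theorem of Kuan, \v{C}ani\'c and Muha \cite{KCM} in fluid-poroelastic structure interaction. They compare a problem mollified at scale $\delta$ with a classical solution, by an energy estimate that holds only under pointwise bounds on the mollified Lagrangian map. They then recover those bounds, because their error $\delta^{3/2}$ outweighs the $L^2\to L^\infty$ norm $\delta^{-1}$ of the mollifier. In PIC, interpolation from the grid plays the part of the mollifier. We proceed in two steps.
\begin{enumerate}
\item We regard the grid fields as {\bf prescribed}, subject to a provisional pointwise bound, and let them transport the whole initial density. The discrete flow preserves volume, and this yields an $L^2$ estimate with no loss of derivative. We then bound the error made by replacing the transported density with particles, uniformly over all such fields.
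\item We combine these bounds with the discrete electromagnetic energy in a Gronwall inequality, and recover the provisional bound by a {\bf bootstrap argument}.
\end{enumerate}

Passing from $L^2$ to $L^\infty$ costs $h^{-3/2}$ for the field and $h^{-5/2}$ for its gradient. The scheme has order $h^2$, so the bootstrap controls the field but not its gradient. For random loading this is enough: all possible field histories are covered by a net whose logarithmic size is polynomial in $1/h$, and a union bound removes the dependence between particles and fields. For deterministic loading the gradient is needed. We subtract the leading smooth error and show that the remaining, grid-periodic error averages out along trajectories. This gives exactly the required order $h^{5/2}$, even for linear weighting.

\section{Literature review}

Convergence theory for PIC has mostly treated the {\bf electrostatic} problem. Cottet and Raviart \cite{CR} analyzed the one-dimensional Vlasov--Poisson system, and Victory and Allen \cite{VA} the multidimensional one; see also \cite{Wollman}. There the field is determined by an elliptic equation, which compensates for the lost derivative.

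For the {\bf electromagnetic} problem, Glassey and Schaeffer \cite{GS91} proved convergence of a particle method in one space and two momentum dimensions. In three dimensions, Golse \cite{Golse} established the mean-field limit for charges of fixed radius. The closest result known to us is that of Lazarovici \cite{Laz}, who derived the Vlasov--Maxwell system from randomly placed charges of radius $N^{-\gamma}$, $\gamma<1/12$. Both works use continuous time and the exact Maxwell equations. Our result is fully discrete and allows $h$ of order $N^{-2/15}$. For PIC itself, the effects of the grid have been studied mainly through dispersion relations about uniform plasmas \cite{Langdon,Godfrey,BL}, and through conservation properties \cite{Qin,GEMPIC}.

Several of our {\bf tools} have precedents. The Eulerian $L^2$ estimate for the Vlasov--Maxwell system underlies the analysis of discontinuous Galerkin methods in \cite{CGLM}. Volume preservation by the Boris push was emphasized in \cite{Qin}. Holding \cite{Holding} proved propagation of chaos from a law of large numbers that is uniform over drift fields, and Proposition~\ref{LLN} is a fully discrete version of that idea. The use of correctors to close a nonlinear stability argument goes back to Strang \cite{Strang}. Lemma~\ref{osc} is a discrete instance of H\"ormander's $L^2$ bound for oscillatory integrals \cite{Hormander}.

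As for the continuous problem, classical solutions persist while their momentum support stays bounded \cite{GS86}. A recent preprint \cite{OAI} announces global smooth solutions for one species in $\R^3$. We do not use it. Our results apply on any interval of smooth existence.

\section{Description of the main problem}

\subsection{The relativistic Vlasov--Maxwell system}

Let $\Omega$ be either $\T^3=\R^3/\Z^3$ or $\R^3$, and write $z=(x,u)\in\Omega\times\R^3$. Put $\gamma(u)=\sqrt{1+|u|^2}$ and $v(u)=u/\gamma(u)$. For $\ba=(e,b)\in\R^6$ and $F=(E,B)$ define
\[
\cL(u;\ba)=\big(0,\;e+v(u)\times b\big),\qquad V(t,z)=(v(u),0)+\cL(u;F(t,x)).
\]
The system is
\begin{equation}\label{VM}
\partial_tf+V\cdot\nabla_zf=0,\qquad \partial_tE=\nabla\times B-j,\qquad \partial_tB=-\nabla\times E,
\end{equation}
where $\rho=\int f\,du$ and $j=\int vf\,du$. The constraints $\nabla\cdot B=0$ and $\nabla\cdot E=\rho-\rho_b$ are propagated by \eqref{VM}. Here $\rho_b$ is a constant neutralizing background on $\T^3$, and zero on $\R^3$. The constraints play no role in the proofs.

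\begin{definition}
A \emph{classical solution} on $[0,T]$ is a solution of \eqref{VM} such that $f\ge0$ is smooth with compact support in $[0,T]\times\Omega\times\R^3$, and $F\in C^\infty([0,T];H^k(\Omega))$ for every $k$.
\end{definition}

We fix such a solution and put $f_0=f(0)$. The flow of $V$ is denoted by $Z(t,z)=(X,U)(t,z)$.

\subsection{Preview of the main results}

Theorem~\ref{ThmRandom} treats particles sampled at random. It shows convergence on all of $[0,T]$ when $N\ge Ch^{-15/2}$, and second-order convergence when $N\ge h^{-33/4}$. Theorem~\ref{ThmDet} treats particles placed arbitrarily in small cells of phase space, which includes lattice loading. It gives second-order convergence and identifies the leading term of the field error.

\section{The particle-in-cell scheme and statement of the convergence results}

Let $1/h$ be an integer. Fix $\lambda\in(0,1/\sqrt3)$, which is the Courant range of the Yee scheme. Put $\tau=\lambda h$, $t_s=s\tau$ and $M=\lfloor T/\tau\rfloor$.

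\subsection{The field subproblem}

Charge densities live on $h\Z^3$. The components $E_c,J_c$ live on $h\Z^3+\frac h2e_c$, and $B_c$ lives on $h\Z^3+\frac h2(e_1+e_2+e_3-e_c)$. We write $\pi$ for the sampling of each component on its own lattice. The norm $\|g\|_h^2=h^3\sum_y|g(y)|^2$ includes the sum over components, and $(\cdot,\cdot)_h$ is its inner product. The operator $\nabla_h$ consists of the centered differences $[g(y+\frac h2e_k)-g(y-\frac h2e_k)]/h$. The two discrete curls are adjoint to each other and have norm at most $2\sqrt3/h$. The field $F^n=(E^n,B^n)$ is advanced by
\begin{equation}\label{Yee}
\begin{gathered}
B^{n+\frac12}=B^n-\tfrac\tau2\nabla_h\times E^n,\qquad
E^{n+1}=E^n+\tau\big(\nabla_h\times B^{n+\frac12}-J^{n+\frac12}\big),\\
B^{n+1}=B^{n+\frac12}-\tfrac\tau2\nabla_h\times E^{n+1}.
\end{gathered}
\end{equation}

\subsection{The particle subproblem}

For $\ba=(e,b)$ and $s\in\R$, the Boris map $u\mapsto\mathsf B_s(u;\ba)$ is defined by
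\[
u^-=u+\tfrac s2e,\qquad u^+-u^-=\frac{s}{2\gamma(u^-)}(u^++u^-)\times b,\qquad \mathsf B_s(u;\ba)=u^++\tfrac s2e .
\]
Particle $p$ has weight $w_p>0$ and initial state $z_p^0=(x_p^0,u_p^0)$. It moves by
\begin{equation}\label{push}
u_p^{n+\frac12}=\mathsf B_{\tau_n}\big(u_p^{n-\frac12};\I F^n(x_p^n)\big),\qquad x_p^{n+1}=x_p^n+\tau v\big(u_p^{n+\frac12}\big).
\end{equation}
Here $\I$ is the interpolation defined below, and $\tau_n=\tau$ for $n\ge1$. The first step is a half step: $\tau_0=\tau/2$, and $u_p^{-1/2}$ stands for $u_p^0$. The midpoint state is
\[
z_p^{n+\frac12}=\Big(x_p^n+\tfrac\tau2v\big(u_p^{n+\frac12}\big),\;u_p^{n+\frac12}\Big).
\]

\subsection{The coupling}

Let $b_k$ be the centered cardinal B-spline of degree $k$, and let $\phi_k(\xi)=h^{-1}b_k(\xi/h)$. Fix $r\ge1$ and put $S_h(x)=\prod_{k=1}^3\phi_r(x_k)$. The case $r=1$ is linear, or cloud-in-cell, weighting. On $\T^3$ all kernels are periodized. Each component of a grid function is interpolated from its own lattice by
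\[
\I g(x)=h^3\sum_yg(y)S_h(x-y).
\]
The charge density is $\rho^n(y)=\sum_pw_pS_h(y-x_p^n)$. The current is $J^{n+1/2}=\sum_pw_p\,\sigma_J(z_p^{n+1/2})$, where
\[
\sigma_J(x,u)_c(y)=v_c(u)\,\Theta_c\big(y-x,\tau v(u)\big).
\]
We allow any of the three usual kernels. They are written for $c=1$; the other components follow by permuting indices.
\begin{itemize}
\item Direct deposition: $\Theta_1(\xi,a)=S_h(\xi)$.
\item Villasenor--Buneman deposition \cite{VB}:
\[
\Theta_1(\xi,a)=\int_{-1/2}^{1/2}\phi_{r-1}(\xi_1-\theta a_1)\,\phi_r(\xi_2-\theta a_2)\,\phi_r(\xi_3-\theta a_3)\,d\theta .
\]
\item Esirkepov deposition \cite{Esirkepov}:
\[
\Theta_1(\xi,a)=\int_{-1/2}^{1/2}\phi_{r-1}(\xi_1-\theta a_1)\,d\theta\int_{-1/2}^{1/2}g_2(\theta)g_3(\theta)\,d\theta,
\]
with $g_k(\theta)=(\frac12-\theta)\phi_r(\xi_k+\frac12a_k)+(\frac12+\theta)\phi_r(\xi_k-\frac12a_k)$.
\end{itemize}
The last two conserve charge exactly. We also put $\sigma_\rho(x,u)(y)=S_h(y-x-\frac\tau2v(u))$ and $\sigma=(\sigma_\rho,\sigma_J)$, so that
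\begin{equation}\label{source}
\big(\rho^{n+1},J^{n+\frac12}\big)=\sum_pw_p\,\sigma\big(z_p^{n+\frac12}\big).
\end{equation}

\subsection{The initial conditions}

\begin{definition}
A \emph{random loading} consists of independent random points $z_1^0,\dots,z_N^0$ and deterministic weights $w_p\le A/N$ such that $\sum_pw_p\operatorname{Law}(z_p^0)=f_0\,dz$. Here $A$ is a fixed constant.

A \emph{deterministic loading of resolution $\ell$} consists of a finite measurable partition of $\supp f_0$ into sets $P_p$ of diameter at most $\ell$, arbitrary points $z_p^0\in P_p$, and the weights $w_p=\int_{P_p}f_0$. Particles of weight zero are discarded.
\end{definition}

Random loadings include both identically distributed samples with equal weights and stratified samples.

\subsection{Statement of the results}

The error of a computation is measured by
\begin{align*}
\mathcal E={}&\max_{0\le n\le M}\|F^n-\pi F(t_n)\|_h
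+\max_{0\le n<M}\big\|\big(\rho^{n+1},J^{n+\frac12}\big)-\pi\big(\rho(t_{n+1}),j(t_{n+\frac12})\big)\big\|_h\\
&+\max_{0\le n<M}\Big(\sum_pw_p\big|z_p^{n+\frac12}-Z(t_{n+\frac12},z_p^0)\big|^2\Big)^{1/2}.
\end{align*}

\begin{theorem}[Random loading]\label{ThmRandom}
For every $K_0>0$ there is a constant $C_*$, depending only on $K_0,T,r,\lambda,A$ and the classical solution, with the following property. Consider a random loading, and let
\[
h\le C_*^{-1},\qquad N\ge C_*h^{-15/2},\qquad \eps=h^2+h^{-7/2}N^{-2/3}.
\]
Then there is an event of probability at least $1-\exp(-h^{-4})$ on which
\[
\mathcal E\le C_*\eps
\]
for every initial grid field satisfying $\|F^0-\pi F(0)\|_h\le K_0\eps$.
\end{theorem}

\begin{theorem}[Deterministic loading]\label{ThmDet}
Let $K_0>0$ and $F_{1,0}\in\bigcap_kH^k(\Omega;\R^6)$, for example $F_{1,0}=0$. There are a constant $C_*$ and a smooth field $F_1$, both independent of $h$ and of the loading, with the following property. Consider a deterministic loading of resolution $\ell$, and let
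\[
h\le C_*^{-1},\qquad \ell\le C_*^{-1}h^{7/2},\qquad \|F^0-\pi(F(0)+h^2F_{1,0})\|_h\le K_0h^{5/2}.
\]
Then
\[
\mathcal E\le C_*h^2,\qquad \max_{0\le n\le M}\|F^n-\pi(F+h^2F_1)(t_n)\|_h\le C_*h^{5/2}.
\]
\end{theorem}

\begin{remark}
In Theorem~\ref{ThmRandom} the initial field may depend on the particles, as it does when the discrete Gauss law is imposed at time zero. The fields and sources converge uniformly on the grid if $h\to0$ and $Nh^{15/2}\to\infty$, since their maximum error is at most $h^{-3/2}\mathcal E$. Theorem~\ref{ThmDet} shows that the order $h^2$ is exact whenever $F_1\ne0$.
\end{remark}

{\bf Convention.} From now on $h$ is small. Constants $C$, including those in $O(\cdot)$, depend on the classical solution, on $T,r,\lambda,A,F_{1,0}$, and on a given compact set when one is specified. They never depend on $h,N,\ell$, the time step index, the grid fields, or the bootstrap parameters $\eta,K$ introduced below.

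\section{Estimates for the subproblems}

\subsection{Interpolation and deposition}

\begin{lemma}\label{gather}
Each component of a grid function $g$ satisfies
\begin{equation}\label{Jensen}
|\I g(x)|^2\le h^3\sum_y|g(y)|^2S_h(x-y).
\end{equation}
Moreover,
\begin{equation}\label{inverse}
\|\I g\|_{L^2}\le\|g\|_h,\qquad \|\I g\|_{L^\infty}\le Ch^{-3/2}\|g\|_h,\qquad \Lip(\I g)\le Ch^{-5/2}\|g\|_h .
\end{equation}
There are a constant $c_r$ and a $1$-periodic Lipschitz function $\beta$ of mean zero such that the following holds. If $\varphi\in C_b^3$ is sampled on $y^0+h\Z^3$, then $\Lip(\I\pi\varphi)\le C\|\varphi\|_{C^1}$ and
\begin{equation}\label{gatherexp}
\I\pi\varphi(x)=\varphi(x)+h^2\sum_{k=1}^3\Big[c_r+\beta\Big(\frac{x_k-y^0_k}h\Big)\Big]\partial_k^2\varphi(x)+O(h^3\|\varphi\|_{C^3}).
\end{equation}
\end{lemma}

\begin{proof}
The function $b_r$ is nonnegative, Lipschitz and compactly supported. It satisfies $\sum_ib_r(\xi-i)=1$ and $\sum_i(i-\xi)b_r(\xi-i)=0$. Jensen's inequality gives \eqref{Jensen}, and integration gives the first bound in \eqref{inverse}. The other two follow from $\max|g|\le h^{-3/2}\|g\|_h$.

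Almost everywhere, $\nabla\I\pi\varphi(x)=h^3\sum_y(\varphi(y)-\varphi(x))\nabla S_h(x-y)$, which gives the Lipschitz bound. Finally, expand $\varphi(y)$ about $x$. The linear and mixed quadratic terms sum to zero. We obtain \eqref{gatherexp} with $c_r+\beta(\xi)=\frac12\sum_i(i-\xi)^2b_r(\xi-i)$.
\end{proof}

For a function $g$ on phase space, write $\langle\sigma,g\rangle=\int\sigma(z)g(z)\,dz$. This is a grid function. The next lemma is proved in Appendix~\ref{appDeposit}.

\begin{lemma}\label{deposit}
There is a constant $\kappa$ such that, for each component and each grid point $y$,
\begin{equation}\label{D1}
|\sigma(x,u)(y)|\le Ch^{-3}\mathbf 1_{|x-y|\le\kappa h},\qquad |\sigma(z)(y)-\sigma(z')(y)|\le Ch^{-4}|z-z'|.
\end{equation}
If $g$ vanishes for $|u|>R$, then
\begin{equation}\label{D2}
\|\langle\sigma,g\rangle\|_h\le CR^{3/2}\|g\|_{L^2}.
\end{equation}
If $g$ is smooth with compact support, then in the norm $\|\cdot\|_h$,
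\begin{equation}\label{D3}
\langle\sigma_\rho,g\rangle=\pi\int\big(g-\tfrac\tau2v\cdot\nabla_xg\big)du+O(h^2),\qquad
\langle\sigma_J,g\rangle=\pi\Big(\int vg\,du+h^2\mathcal Pg\Big)+O(h^3).
\end{equation}
Here $\mathcal Pg$ is smooth, compactly supported and independent of $h$. The remainders are controlled by $\|g\|_{C^3}$ and the support of $g$.
\end{lemma}

\subsection{The field energy}

For grid fields $\bar F^n=(\bar E^n,\bar B^n)$ and currents $\bar J^{n+1/2}$, define the residual $\mathsf r^n=(\mathsf r_E^n,\mathsf r_B^n)$ by
\begin{equation}\label{residual}
\begin{aligned}
\mathsf r_E^n&=\frac{\bar E^{n+1}-\bar E^n}\tau-\nabla_h\times\big(\bar B^n-\tfrac\tau2\nabla_h\times\bar E^n\big)+\bar J^{n+\frac12},\\
\mathsf r_B^n&=\frac{\bar B^{n+1}-\bar B^n}\tau+\tfrac12\nabla_h\times\big(\bar E^n+\bar E^{n+1}\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{YeeLemma}
Every solution of \eqref{Yee} satisfies
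\begin{equation}\label{Yeestab}
\|F^n-\bar F^n\|_h\le C\|F^0-\bar F^0\|_h+C\tau\sum_{m<n}\Big(\|J^{m+\frac12}-\bar J^{m+\frac12}\|_h+\|\mathsf r^m\|_h\Big).
\end{equation}
If $\bar F^n=\pi F(t_n)$ and $\bar J^{n+1/2}=\langle\sigma_J,f(t_{n+1/2})\rangle$, then
\begin{equation}\label{Yeecons}
\mathsf r^n=h^2\pi q(t_n)+O(h^3)\quad\text{in }\|\cdot\|_h,
\end{equation}
where $q=(q_E,q_B)$ is independent of $h$ and lies in $C^\infty([0,T];H^k)$ for all $k$.
\end{lemma}

\begin{proof}
Put $Q(E,B)=\|E\|_h^2+\|B\|_h^2-\frac{\tau^2}4\|\nabla_h\times E\|_h^2$. Then
\[
(1-3\lambda^2)\|F\|_h^2\le Q(F)\le\|F\|_h^2 .
\]
Consider one step $(E,B)\mapsto(E',B')$ with zero current, and let $H=B-\frac\tau2\nabla_h\times E$. We have
\begin{align*}
Q(E,B)&=\|E\|_h^2+\|H\|_h^2+\tau(H,\nabla_h\times E)_h,\\
Q(E',B')&=\|E'\|_h^2+\|H\|_h^2-\tau(H,\nabla_h\times E')_h .
\end{align*}
These are equal because $E'-E=\tau\nabla_h\times H$. So the homogeneous step is an isometry for $Q^{1/2}$. Subtract \eqref{residual} from \eqref{Yee}. Since $\tau\nabla_h\times$ is bounded, the difference $F^m-\bar F^m$ undergoes one homogeneous step plus an increment of norm at most $C\tau(\|J^{m+1/2}-\bar J^{m+1/2}\|_h+\|\mathsf r^m\|_h)$. This proves \eqref{Yeestab}.

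For \eqref{Yeecons}, expand \eqref{residual} in powers of $h$ about $t_n$, using \eqref{D3}. The terms of order zero vanish by \eqref{VM}. The terms of order one are
\[
\tfrac\tau2\big(\partial_t^2E+\nabla\times\nabla\times E+\partial_tj\big)\quad\text{and}\quad\tfrac\tau2\partial_t\big(\partial_tB+\nabla\times E\big),
\]
and they also vanish. The terms of order two define $q$. The remainders are bounded by Taylor's integral formula and the inequality $\|\pi\varphi\|_h\le C\|\varphi\|_{H^2}$.
\end{proof}

\subsection{The particle maps}

The step $u^-\mapsto u^+$ of the Boris map rotates each sphere $|u|=\text{const}$ about the axis $b$. Hence $\mathsf B_s(\cdot\,;\ba)$ preserves Lebesgue measure, and
\begin{equation}\label{Boris}
\mathsf B_{-s}=\mathsf B_s^{-1},\qquad |\mathsf B_s(u;\ba)|\le|u|+|s||e|,\qquad \mathsf B_s(u;\ba)=u+s\,\mathsf k(s,u,\ba).
\end{equation}
Here $\mathsf k$ is smooth and $\mathsf k(0,u,\ba)=e+v(u)\times b$. For a continuous field $\ba(x)$, define the drift and the kick by
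\[
\cD_s(x,u)=(x+sv(u),u),\qquad \cK_s[\ba](x,u)=\big(x,\mathsf B_s(u;\ba(x))\big).
\]
Both are measure-preserving homeomorphisms of phase space. So are
\[
\Psi^0[\ba]=\cD_{\tau/2}\,\cK_{\tau/2}[\ba],\qquad \Psi^n[\ba]=\cD_{\tau/2}\,\cK_\tau[\ba]\,\cD_{\tau/2}\quad(n\ge1).
\]
The map $\Psi^n[\I F^n]$ sends $z_p^{n-1/2}$ to $z_p^{n+1/2}$, where $z_p^{-1/2}$ stands for $z_p^0$. It evaluates the field at the point $x_*$, with $x_*=x$ for $n=0$ and $x_*=x+\frac\tau2v(u)$ for $n\ge1$. Let $\Xi^n$ be the exact flow from $t_{n-1/2}$ to $t_{n+1/2}$. For $n=0$, let it be the exact flow from $0$ to $t_{1/2}$.

\begin{lemma}\label{local}
There are smooth vector fields $V_0(z)$ and $V_1(t,z)$, independent of $h$, such that on compact sets
\begin{equation}\label{split}
\Psi^0[F(0)]=\Xi^0+h^2V_0+O(h^3),\qquad \Psi^n[F(t_n)]=\Xi^n+\tau h^2V_1(t_n,\cdot)+O(h^4)
\end{equation}
for $1\le n<M$. If $|\ba|\le C$ and $\mathbf d=\ba(x_*)-F(t_n,x_*)$, then on compact sets
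\begin{equation}\label{perturb}
\Psi^n[\ba](z)-\Psi^n[F(t_n)](z)=\tau_n\cL(u;\mathbf d)+O(\tau^2|\mathbf d|).
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ both maps in \eqref{split} equal $\mathrm{id}+\frac\tau2V(0,\cdot)+O(\tau^2)$, and they are smooth in $\tau$.

For $n\ge1$, hold $t_n$ fixed and regard both maps as smooth functions of $\tau$. Each has the form $\mathrm{id}+\tau V(t_n,\cdot)+\tau^2W+O(\tau^3)$, and each is inverted by the substitution $\tau\mapsto-\tau$. This forces $W=\frac12V\cdot\nabla_zV$ in both cases. The difference of the cubic coefficients, multiplied by $\lambda^2$, is $V_1$.

By \eqref{Boris}, changing the field changes the kick by $\tau_n\cL(u;\mathbf d)+O(\tau^2|\mathbf d|)$. The final drift adds $O(\tau^2|\mathbf d|)$. This proves \eqref{perturb}.
\end{proof}

\section{Transport by prescribed grid fields}

\subsection{Admissible histories}

\begin{definition}
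A \emph{history} is a sequence $\bG=(G^0,\dots,G^{M-1})$ of grid fields. It is \emph{admissible} if $\|G^n-\pi F(t_n)\|_h\le h^{3/2}$ for all $n$. Its flow and its transported density are
\[
\Phi^n_\bG=\Psi^n[\I G^n]\circ\dots\circ\Psi^0[\I G^0],\qquad f^n_\bG=f_0\circ(\Phi_\bG^n)^{-1}.
\]
The position at which $G^n$ acts on the trajectory starting from $z$ is denoted by $x^n_\bG(z)$.
\end{definition}

By \eqref{inverse}, an admissible history satisfies $|\I G^n|\le C$. This is the provisional pointwise bound of the bootstrap. By \eqref{Boris} and $|v|<1$, a numerical trajectory that meets a given compact set stays in a fixed larger compact set, forward and backward in time. In particular,
\begin{equation}\label{density}
0\le f_\bG^n\le\|f_0\|_{L^\infty},\qquad \supp f^n_\bG\ \text{lies in a fixed compact set}.
\end{equation}
Moreover, $f^n_\bG\,dz$ is the image of $f_0\,dz$ under $\Phi^n_\bG$.

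Fix a bounded region containing all positions of all such trajectories that start in $\supp f_0$. Call a grid point \emph{active} if it lies within distance $1$ of this region. There are $O(h^{-3})$ active points. Only these points influence the particles or receive their deposits.

\begin{lemma}\label{flow}
Let $\bG,\bG'$ be admissible.
\begin{enumerate}
\item[(a)] Suppose that $\Lip(\I G^n)\le L$ for all $n$, where $L\ge1$, and that $|G^n-G'^n|\le\varsigma$ at all active points. Then for $z,z'\in\supp f_0$,
\[
|\Phi^n_\bG(z)-\Phi^n_{\bG'}(z')|\le Ce^{C\sqrt L}\big(|z-z'|+\varsigma\big).
\]
\item[(b)] For $z$ in a compact set,
\[
|\Phi^n_\bG(z)-Z(t_{n+\frac12},z)|\le Ch^2+C\tau\sum_{m\le n}\big|\I(G^m-\pi F(t_m))(x^m_\bG(z))\big|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(\delta x,\delta u)$ be the difference of the two trajectories. A drift increases $|\delta x|$ by at most $\tau|\delta u|$. By \eqref{Boris}, a kick increases $|\delta u|$ by at most $C\tau(|\delta u|+L|\delta x|+\varsigma)$. Thus each drift or kick multiplies $\sqrt L|\delta x|+|\delta u|+\varsigma$ by at most $1+C\sqrt L\,\tau$. There are $O(1/\tau)$ of them.

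(b) Lemma~\ref{local} and \eqref{gatherexp} give, on compact sets,
\begin{equation}\label{onestep}
|\Psi^n[\I G^n](z)-\Xi^n(z)|\le C\tau\big|\I(G^n-\pi F(t_n))(x_*)\big|+
\begin{cases}Ch^2,&n=0,\\ Ch^3,&n\ge1.\end{cases}
\end{equation}
The maps $\Xi^n$ are $(1+C\tau)$-Lipschitz on compact sets. Summing these one-step errors proves the claim.
\end{proof}

\subsection{The corrected solution}

For Theorem~\ref{ThmDet} we need a corrector $(f_1,F_1)$, with $F_1=(E_1,B_1)$. It solves the linear system
\begin{equation}\label{corrector}
\begin{gathered}
\partial_tf_1+V\cdot\nabla_zf_1+\big(V_1+\cL(u;F_1+c_r\Delta F)\big)\cdot\nabla_zf=0,\\
\partial_tE_1-\nabla\times B_1+\int vf_1\,du=-q_E,\qquad \partial_tB_1+\nabla\times E_1=-q_B,\\
f_1(0)=-V_0\cdot\nabla_zf_0,\qquad F_1(0)=F_{1,0}.
\end{gathered}
\end{equation}
Given $F_1$, the first equation is solved along characteristics, and $f_1$ is supported in $\supp f$. The Maxwell group is unitary on $H^k$. So \eqref{corrector} is a linear Volterra equation for $F_1$ in $C([0,T];H^k)$, with a bounded kernel. Picard iteration solves it for every $k$, and the equations then give smoothness in time.

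We treat two cases in parallel:
\begin{align*}
\text{Case I:}&\qquad(\tilde f,\tilde F)=(f,F),&\mu&=h^2,&\eta&\le h^{3/2};\\
\text{Case II:}&\qquad(\tilde f,\tilde F)=(f+h^2f_1,\,F+h^2F_1),&\mu&=h^{5/2},&\eta&\le h^2.
\end{align*}
Let $\cF_\eta$ be the set of histories with $\|G^n-\pi\tilde F(t_n)\|_h\le\eta$ for all $n$. In both cases these histories are admissible. The residual \eqref{residual} of $\bar F^n=\pi\tilde F(t_n)$ and $\bar J^{n+1/2}=\langle\sigma_J,\tilde f(t_{n+1/2})\rangle$ satisfies
\begin{equation}\label{resbound}
\|\mathsf r^n\|_h\le C\mu .
\end{equation}
In Case I this is \eqref{Yeecons}. In Case II, the residual of $(f_1,F_1)$ is $-\pi q(t_n)+O(h)$ by \eqref{corrector} and \eqref{D3}. It cancels the leading term of \eqref{Yeecons}, leaving $O(h^3)$.

\subsection{The $L^2$ estimate}

\begin{proposition}\label{transport}
In both cases, every $\bG\in\cF_\eta$ satisfies
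\[
\|f^n_\bG-\tilde f(t_{n+\frac12})\|_{L^2}\le C\mu+C\tau\sum_{m\le n}\|G^m-\pi\tilde F(t_m)\|_h,\qquad0\le n<M.
\]
\end{proposition}

\begin{proof}
Write $\Psi^m=\Psi^m[\I G^m]$, $\Phi^m=\Phi^m_\bG$ and $g^m=\I(G^m-\pi\tilde F(t_m))$. Define
\[
R^0=\tilde f(t_{\frac12})\circ\Psi^0-f_0,\qquad R^m=\tilde f(t_{m+\frac12})\circ\Psi^m-\tilde f(t_{m-\frac12})\quad(m\ge1).
\]
These functions vanish outside a fixed compact set. Since $\Phi^n$ preserves measure, telescoping gives
\begin{equation}\label{telescope}
\|f^n_\bG-\tilde f(t_{n+\frac12})\|_{L^2}=\Big\|R^0+\sum_{m=1}^nR^m\circ\Phi^{m-1}\Big\|_{L^2}.
\end{equation}
The map $z\mapsto(x_*,u)$ also preserves measure. By \eqref{inverse}, the $L^2$ norm of $g^m(x_*)$ over a compact set of phase space is therefore at most $C\|G^m-\pi\tilde F(t_m)\|_h$.

\smallskip\noindent{\bf Case I.} Since $f$ is constant along characteristics,
\[
R^m=f(t_{m+\frac12})\circ\Psi^m-f(t_{m+\frac12})\circ\Xi^m .
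\]
Hence $|R^m|\le C|\Psi^m-\Xi^m|$. The claim follows from \eqref{onestep}, \eqref{telescope} and the triangle inequality. Only the smooth function $f$ has been differentiated, so no bound on the gradient of the numerical field is needed.

\smallskip\noindent{\bf Case II, Step 1: the local error.} By \eqref{gatherexp},
\[
\I G^m-F(t_m)=g^m+h^2(F_1+c_r\Delta F)(t_m)+h^2\Upsilon^m+O(h^3).
\]
For a component $F_c$ sampled on $y^c+h\Z^3$, the oscillating term is
\[
\Upsilon^m_c(x)=\sum_{k=1}^3\beta\Big(\frac{x_k-y^c_k}h\Big)\partial_k^2F_c(t_m,x).
\]
For $m\ge1$, Lemma~\ref{local} gives
\[
\Psi^m-\Xi^m=\tau h^2\big(V_1+\cL(u;F_1+c_r\Delta F+\Upsilon^m)\big)+O\big(\tau|g^m(x_*)|+\tau h^3\big).
\]
Here and in the next two formulas, the leading terms are evaluated at time $t_m$ and at the point $(x_*,u)$. Since $|g^m|\le C$, Taylor's formula gives
\begin{align*}
f(t_{m+\frac12})\circ\Psi^m-f(t_{m-\frac12})
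&=\tau h^2\big(V_1+\cL(u;F_1+c_r\Delta F+\Upsilon^m)\big)\cdot\nabla_zf\\
&\qquad+O\big(\tau|g^m(x_*)|+\tau h^3\big),\\
f_1(t_{m+\frac12})\circ\Psi^m-f_1(t_{m-\frac12})
&=\tau(\partial_tf_1+V\cdot\nabla_zf_1)+O\big(\tau|g^m(x_*)|+\tau h\big).
\end{align*}
Add $h^2$ times the second formula to the first, and use \eqref{corrector}. The smooth terms cancel, and we obtain
\begin{equation}\label{Rm}
R^m=\tau h^2\,\chi^m\circ\cD_{\tau/2}+O\big(\tau|g^m(x_*)|+\tau h^3\big),
\end{equation}
where $\chi^m(x,u)=\cL(u;\Upsilon^m(x))\cdot\nabla_zf(t_m,x,u)$. In the same way,
\[
R^0=h^2\big(V_0\cdot\nabla_zf_0+f_1(0)\big)+O\big(\tau|g^0(x)|+h^3\big)=O\big(\tau|g^0(x)|+h^3\big).
\]
By \eqref{telescope}, it remains to prove
\begin{equation}\label{rough}
\Big\|\tau\sum_{m=1}^n\chi^m\circ\cD_{\tau/2}\circ\Phi^{m-1}\Big\|_{L^2}\le Ch^{1/2}.
\end{equation}

\smallskip\noindent{\bf Case II, Step 2: passage to exact trajectories.} The function $\chi^m$ is $Ch^{-1}$-Lipschitz in $x$ and $C$-Lipschitz in $u$. The point $\cD_{\tau/2}Z(t_{m-1/2},z)$ differs from $Z(t_m,z)$ by $O(h^2)$ in position and by $O(h)$ in momentum. Hence
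\[
\big|\chi^m\circ\cD_{\tau/2}\circ\Phi^{m-1}-\chi^m\circ Z(t_m)\big|\le Ch^{-1}\big|\Phi^{m-1}-Z(t_{m-\frac12})\big|+Ch .
\]
The left side vanishes outside a fixed compact set. On that set, $\Phi^{m-1}-Z(t_{m-1/2})$ has $L^2$ norm $O(h^2)$. This follows from Lemma~\ref{flow}(b), measure preservation, and the bound $\|G^l-\pi F(t_l)\|_h\le Ch^2$. So we may replace the summand in \eqref{rough} by $\chi^m\circ Z(t_m)$, at the cost of $O(h)$.

\smallskip\noindent{\bf Case II, Step 3: averaging.} The function $\chi^m\circ Z(t_m)$ is a finite sum of terms
\[
\beta\big((X_k(t_m,z)-y_k^c)/h\big)\,a(t_m,z).
\]
Each $a$ is smooth, independent of $h$, and supported in $[0,T]\times\supp f_0$. Since $\beta$ is Lipschitz, its Fourier coefficients are absolutely summable, and its zeroth coefficient vanishes. Applying Lemma~\ref{osc} below to each Fourier mode proves \eqref{rough}.
\end{proof}

The following lemma is proved in Appendix~\ref{appOsc}.

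\begin{lemma}\label{osc}
Let $a(t,z)$ be smooth with compact support in $[0,T]\times\Omega\times\R^3$. There is a constant $C_a$ such that for all $k\in\{1,2,3\}$, $l\in\Z\setminus\{0\}$ and $n\le M$,
\[
\Big\|\tau\sum_{m=1}^ne^{2\pi i\,lX_k(t_m,\cdot)/h}\,a(t_m,\cdot)\Big\|_{L^2}\le C_ah^{1/2}.
\]
\end{lemma}

\section{The loading error}

The only difference between the particles and the transported density is a quadrature error:
\[
\cQ(\bG)=\max_{0\le n<M}\Big\|\sum_pw_p\,\sigma\big(\Phi^n_\bG(z_p^0)\big)-\langle\sigma,f^n_\bG\rangle\Big\|_h .
\]
Note that $\langle\sigma,f^n_\bG\rangle=\int\sigma(\Phi^n_\bG(z))f_0(z)\,dz$. We bound $\cQ$ on all of $\cF_\eta$ at once.

\subsection{Random loading}

We use Bernstein's inequality \cite[Theorem 2.10]{BLM} in the following form. If $\xi_p$ are independent, $|\xi_p|\le b$ and $\sum_p\mathbb E\xi_p^2\le\Sigma$, then for $s>0$,
\begin{equation}\label{Bernstein}
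\mathbb P\Big(\Big|\sum_p(\xi_p-\mathbb E\xi_p)\Big|\ge\sqrt{2\Sigma s}+bs\Big)\le2e^{-s}.
\end{equation}

\begin{proposition}\label{LLN}
In Case I, let $h^2\le\eta\le h^{3/2}$ and put $\cH=h^{-21/4}\eta^{1/2}$. For a random loading, with probability at least $1-e^{-\cH}$,
\[
\sup_{\bG\in\cF_\eta}\cQ(\bG)\le C\Big(h^2+\sqrt{\cH/N}+h^{-3/2}\cH/N\Big).
\]
\end{proposition}

\begin{proof}
Put $\Lambda=\eta^{1/2}h^{-5/4}$. Then $\Lambda\ge h^{-1/4}$ and $\cH=h^{-4}\Lambda$. Almost surely, all $z_p^0$ lie in $\supp f_0$.

\smallskip\noindent{\bf Step 1: a finite set of histories.} By Lemma~\ref{gather}, each $\bG\in\cF_\eta$ satisfies $\Lip(\I G^n)\le C\Lambda^2$. By Lemma~\ref{flow}(a), there is a number $\varsigma\in(0,1)$ with
\[
\log(1/\varsigma)\le C\Lambda+6\log(1/h)\le C\Lambda
\]
and with the following property. If $\bG,\bG'\in\cF_\eta$ differ by at most $\varsigma$ at the active points, then $|\Phi^n_\bG-\Phi^n_{\bG'}|\le h^6$ on $\supp f_0$. By \eqref{D1}, and because there are $O(h^{-3})$ active points, this implies $|\cQ(\bG)-\cQ(\bG')|\le Ch^2$.

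The values of $G^n-\pi F(t_n)$ at the active points, for $0\le n<M$, form a vector in $[-1,1]^D$ with $D\le Ch^{-4}$. Divide this cube into cubes of side at most $\varsigma$. From each small cube that contains the vector of some element of $\cF_\eta$, select one such element. We obtain a deterministic set $\mathcal N\subset\cF_\eta$ with
\[
\log|\mathcal N|\le C\cH,\qquad \sup_{\cF_\eta}\cQ\le\max_{\mathcal N}\cQ+Ch^2 .
\]

\smallskip\noindent{\bf Step 2: one history and one test function.} Fix $\bG\in\mathcal N$ and $n<M$. Fix also a grid function $\psi$, with the same components as $\sigma$, such that $\|\psi\|_h=1$. Put
\[
\psi^*(x)^2=\sum_{|y-x|\le\kappa h}|\psi(y)|^2 .
\]
Then $\psi^*\le h^{-3/2}$ and $\int_\Omega(\psi^*)^2\le C$. By \eqref{D1}, $|(\psi,\sigma(x,u))_h|\le C\psi^*(x)$.

Because $\bG$ is deterministic, the variables $\xi_p=w_p\big(\psi,\sigma(\Phi^n_\bG(z_p^0))\big)_h$ are independent. They satisfy
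\[
|\xi_p|\le Ch^{-3/2}/N,\qquad \sum_p\mathbb E\xi_p=\big(\psi,\langle\sigma,f^n_\bG\rangle\big)_h .
\]
By \eqref{density},
\[
\sum_p\mathbb E\xi_p^2\le\frac CN\int\psi^*(x)^2f^n_\bG(x,u)\,dx\,du\le\frac CN .
\]
By \eqref{Bernstein}, outside an event of probability $2e^{-s}$,
\begin{equation}\label{deviation}
\Big|\Big(\psi,\sum_pw_p\sigma(\Phi^n_\bG(z_p^0))-\langle\sigma,f^n_\bG\rangle\Big)_h\Big|\le C\Big(\sqrt{s/N}+h^{-3/2}s/N\Big).
\end{equation}

\smallskip\noindent{\bf Step 3: the union bound.} The functions $\psi$ supported on active points form a Euclidean space of dimension $D'\le Ch^{-3}$. Its unit sphere has a $\frac12$-net of at most $5^{D'}$ points. The norm of any vector in this space is at most twice its largest inner product with a point of the net. The number of triples $(\bG,n,\psi)$ to be considered is therefore at most $e^{C'\cH}$, for some constant $C'$. Taking $s=(C'+2)\cH$ in \eqref{deviation} proves the proposition.
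\end{proof}

\subsection{Deterministic loading}

\begin{proposition}\label{quadrature}
In Case II, let $\eta=Kh^{5/2}\le h^2$ with $K\ge1$. There is a constant $L_K$, independent of $h$ and $\ell$, such that every deterministic loading with $L_K\ell\le h$ satisfies
\[
\sup_{\bG\in\cF_\eta}\cQ(\bG)\le CL_K\,\ell/h .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{gather} now gives $\Lip(\I G^n)\le CK$. By Lemma~\ref{flow}(a), $\Phi^n_\bG$ is $L_K$-Lipschitz on $\supp f_0$, with $L_K=Ce^{C\sqrt K}$. The quadrature error at a grid point $y$ is
\[
\sum_p\int_{P_p}\big[\sigma(\Phi^n_\bG(z_p^0))-\sigma(\Phi^n_\bG(z))\big](y)\,f_0(z)\,dz .
\]
By \eqref{D1}, the bracket is at most $Ch^{-4}L_K\ell$. It vanishes unless the position of $\Phi^n_\bG(z)$ lies within $(\kappa+1)h$ of $y$. By \eqref{density}, the set of such $z$ has $f_0$-mass at most $Ch^3$. Thus the error is at most $CL_K\ell/h$ at each of the $O(h^{-3})$ active points, and it is zero elsewhere.
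\end{proof}

\section{Discrete-classical consistency}

We return to the coupled scheme \eqref{Yee}--\eqref{source}. In either case, put
\[
d_n=\|F^n-\pi\tilde F(t_n)\|_h .
\]

\subsection{Gronwall's inequality}

\begin{lemma}\label{Gronwall}
Suppose that $\cQ\le\nu$ on $\cF_\eta$. Let $n<M$, and suppose that $d_m\le\eta$ for all $m\le n$. Then
\begin{equation}\label{sourceerr}
\big\|\big(\rho^{m+1},J^{m+\frac12}\big)-\langle\sigma,\tilde f(t_{m+\frac12})\rangle\big\|_h\le\nu+C\mu+C\tau\sum_{l\le m}d_l\qquad(m\le n),
\end{equation}
and
\begin{equation}\label{Gron}
d_{n+1}\le C_1(d_0+\mu+\nu).
\end{equation}
The constant $C_1\ge1$ is independent of $h,n,\eta,\nu$ and the loading.
\end{lemma}

\begin{proof}
Define a history by $G^m=F^m$ for $m\le n$ and $G^m=\pi\tilde F(t_m)$ for $m>n$. It belongs to $\cF_\eta$. By \eqref{push}, $z_p^{m+1/2}=\Phi^m_\bG(z_p^0)$ for $m\le n$. This history depends on the particles, which is harmless because the bound on $\cQ$ holds throughout $\cF_\eta$. By \eqref{source}, \eqref{D2} and \eqref{density}, the left side of \eqref{sourceerr} is at most
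\[
\cQ(\bG)+C\|f^m_\bG-\tilde f(t_{m+\frac12})\|_{L^2}.
\]
Proposition~\ref{transport} gives \eqref{sourceerr}. Inserting \eqref{sourceerr} and \eqref{resbound} in \eqref{Yeestab}, we obtain
\[
d_{m+1}\le C(d_0+\mu+\nu)+C\tau\sum_{l\le m}d_l\qquad(m\le n).
\]
The discrete Gronwall lemma gives \eqref{Gron}.
\end{proof}

\subsection{Bootstrap argument}

We now choose $\eta$ so that \eqref{Gron} reproduces the hypothesis of Lemma~\ref{Gronwall} at the next step.

\begin{proof}[Proof of the field estimate in Theorem~\ref{ThmRandom}]
Work in Case I with $\eta=K\eps$, where $K\ge\max(1,K_0)$ is fixed below. The requirement $\eta\le h^{3/2}$ holds if
\[
h\le(2K)^{-2}\qquad\text{and}\qquad N\ge(2K)^{3/2}h^{-15/2}.
\]
The definition of $\eps$ gives $N^{-1}\le h^{21/4}\eps^{3/2}$. Consequently,
\[
\cH/N\le K^{1/2}\eps^2,\qquad h^{-3/2}\cH/N\le K^{-1/2}\eps .
\]
By Proposition~\ref{LLN}, we have $\cQ\le\nu:=C_2K^{1/4}\eps$ on $\cF_\eta$, with $C_2$ independent of $K$. This holds on an event of probability at least $1-e^{-\cH}\ge1-\exp(-h^{-4})$, which does not involve $F^0$.

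Fix $K$ so large that $C_1(K_0+1+C_2K^{1/4})\le K$. We have $d_0\le\eta$. If $d_m\le\eta$ for all $m\le n$, then \eqref{Gron} gives $d_{n+1}\le\eta$. By induction, $d_n\le K\eps$ for all $n\le M$.
\end{proof}

\begin{proof}[Proof of the field estimate in Theorem~\ref{ThmDet}]
Work in Case II with $K=C_1(K_0+2)$ and $\eta=Kh^{5/2}$. Then $\eta\le h^2$ for $h\le K^{-2}$. If $\ell\le C_*^{-1}h^{7/2}$ and $C_*$ is large in terms of $L_K$, Proposition~\ref{quadrature} gives $\cQ\le\nu:=h^{5/2}$ on $\cF_\eta$. Hence $C_1(d_0+\mu+\nu)\le\eta$. The same induction gives $d_n\le Kh^{5/2}$ for all $n\le M$.
\end{proof}

\begin{proof}[Completion of both proofs]
The number $K$ is now fixed, and constants may depend on it. In Case II, put $\eps=h^2$. In both cases we have $\eps\le h^{3/2}$ and $\|F^n-\pi F(t_n)\|_h\le C\eps$ for all $n$.

By \eqref{D3} and the continuity equation $\partial_t\rho+\nabla\cdot j=0$,
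\[
\big\|\langle\sigma,\tilde f(t_{n+\frac12})\rangle-\pi\big(\rho(t_{n+1}),j(t_{n+\frac12})\big)\big\|_h\le Ch^2 .
\]
Together with \eqref{sourceerr}, this bounds the second term of $\mathcal E$ by $C\eps$. In particular, $\max\rho^{n+1}\le C+Ch^{-3/2}\eps\le C$.

The functions $h^3S_h(y-\cdot)$, $y\in h\Z^3$, form a partition of unity. Hence any ball of radius $O(h)$ carries total weight $O(h^3)$ at step $n+1$. The same is true at step $n$, because $|x_p^{n+1}-x_p^n|\le h$. By \eqref{Jensen}, every grid field $g$ therefore satisfies
\[
\sum_pw_p|\I g(x_p^n)|^2\le C\|g\|_h^2,\qquad0\le n<M.
\]
Apply this with $g=F^n-\pi F(t_n)$. Lemma~\ref{flow}(b) and Minkowski's inequality then bound the last term of $\mathcal E$ by $C\eps$.
\end{proof}

\section{Conclusions}

We have shown that the explicit electromagnetic PIC method converges in three dimensions for as long as the Vlasov--Maxwell solution is smooth. No filtering, added dissipation, higher-order weighting or reduced time step is required. In particular, the aliasing and Cherenkov instabilities of the scheme do not prevent convergence to a fixed smooth solution when enough particles are used.

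The particle numbers in our theorems are polynomial, but they are much larger than those used in practice, and we do not claim that they are optimal. Random loading requires of order $h^{-9/2}$ particles per cell. Lattice loading, estimated as in Proposition~\ref{quadrature}, requires $N$ of order $h^{-21}$. Some growth is needed for the sources to converge: for identically distributed particles with equal weights and $f_0\ne0$, the initial charge density has variance $\mathbb E\|\rho^0-\mathbb E\rho^0\|_h^2\ge c(Nh^3)^{-1}$. We have not settled whether $Nh^3\to\infty$ is sufficient. Our proof also does not cover physical boundaries, or cold beams, for which $f$ is not a smooth function.

\appendix
\section{Appendix}

\subsection{Properties of the deposition kernels}\label{appDeposit}

\begin{proof}[Proof of Lemma~\ref{deposit}]
Recall that $|a|=\tau|v|\le h$. Each kernel $\Theta_c(\cdot,a)$ is an average of translates of one tensor product of B-splines. The translations are linear in $a$, and the averaging measure does not depend on $h$ or $a$. Hence $\Theta_c(\cdot,a)$ is a probability density, bounded by $h^{-3}$ and supported in a ball of radius $O(h)$. Its second moments are $h^2$ times polynomials in $a/h=\lambda v$. The substitution $(\xi,\theta)\mapsto(-\xi,-\theta)$ shows that it is even in $\xi$. The size and support bounds give the first estimate in \eqref{D1}.

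For the second estimate, recall that $\phi_k\le h^{-1}$, and that $\Lip\phi_k\le Ch^{-2}$ for $k\ge1$. This settles every case except the charge-conserving kernels with $r=1$, which contain the discontinuous factor $\phi_0$. For these, suppose that $|\xi_1-\xi_1'|+|a_1-a_1'|\le\delta$. The functions $\phi_0(\xi_1-\theta a_1)$ and $\phi_0(\xi_1'-\theta a_1')$ can differ only where $\big||\xi_1-\theta a_1|-h/2\big|\le\delta$. If $a_1\ne0$, this set of $\theta$ has measure at most $4\delta/|a_1|$. Therefore
\[
|a_1|\int_{-1/2}^{1/2}\big|\phi_0(\xi_1-\theta a_1)-\phi_0(\xi_1'-\theta a_1')\big|\,d\theta\le4\delta/h .
\]
It follows that $a_1\Theta_1$ is $Ch^{-3}$-Lipschitz in $(\xi,a)$. Since $v_1\Theta_1=a_1\Theta_1/\tau$ and $v$ is Lipschitz, \eqref{D1} follows.

By \eqref{D1} and the Cauchy--Schwarz inequality,
\[
|\langle\sigma,g\rangle(y)|^2\le CR^3h^{-3}\int_{|x-y|\le\kappa h}\int|g|^2\,du\,dx .
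\]
Multiplying by $h^3$ and summing over $y$ gives \eqref{D2}. Finally,
\begin{align*}
\langle\sigma_\rho,g\rangle(y)&=\iint S_h(\xi)\,g\big(y-\xi-\tfrac\tau2v,u\big)\,d\xi\,du,\\
\langle\sigma_J,g\rangle_c(y)&=\iint v_c\,\Theta_c(\xi,\tau v)\,g(y-\xi,u)\,d\xi\,du .
\end{align*}
Expand $g$ about $y$. The first moments of both kernels vanish, and the second moments of $\Theta_c$ define $\mathcal P$. The remainders are supported in a fixed bounded set, so their pointwise bounds also hold in $\|\cdot\|_h$. This proves \eqref{D3}.
\end{proof}

\subsection{The oscillatory sum}\label{appOsc}

\begin{proof}[Proof of Lemma~\ref{osc}]
For $s\ne t$, define the real-valued function
\[
\vartheta_{s,t}(z)=\frac1{t-s}\int_s^tv_k(U(t',z))\,dt',
\]
so that $X_k(t)-X_k(s)=(t-s)\vartheta_{s,t}$. Its derivatives in $z$ are bounded on compact sets, uniformly in $s$ and $t$.

The map $Z(s,\cdot)$ is a diffeomorphism, and $\partial v/\partial u$ is invertible. Hence $|\nabla_zv_k(U(s,z))|\ge2c>0$ on a compact neighborhood of the $z$-support of $a$, uniformly in $s$. So there is $\delta_0>0$ such that $|\nabla_z\vartheta_{s,t}|\ge c$ on this neighborhood whenever $|t-s|\le\delta_0$.

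Split $[0,T]$ into finitely many intervals of length at most $\delta_0$. By the triangle inequality, it suffices to bound the part of the sum that belongs to one interval. Its squared norm is
\[
\tau^2\sum_{m,m'}\int e^{2\pi i\,l\lambda(m-m')\vartheta_{t_{m'},t_m}(z)}\,a(t_m,z)\,\overline{a(t_{m'},z)}\,dz,
\]
where the phase is zero if $m=m'$. For $m\ne m'$, two integrations by parts along $\nabla_z\vartheta_{t_{m'},t_m}$ bound the integral by $C_a|l|^{-2}|m-m'|^{-2}$. The diagonal terms are bounded by $C_a$. There are at most $T/\tau$ values of $m$, so the squared norm is at most $C_a\tau$.
\end{proof}

\end{document}
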